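# Dispersive estimates for the Klein–Gordon equation without the pressure condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global $L^{q'}\to L^q$ dispersive estimates, without loss of derivatives, for the wave and Klein–Gordon propagators on the continuous subspace of every infinite-area convex cocompact hyperbolic surface. They hold for $2<q<q_0(M)$, with no restriction on the critical exponent $\delta$. For $\delta$ up to and slightly beyond $1/2$ they hold for all $2<q<\infty$. For rank one quotients of dimension $n\ge3$ with $\delta<\rho$, we show that the dispersive estimates hold if and only if the injectivity radius is positive.

## 1. Introduction

Let $X$ be a rank one symmetric space of noncompact type and dimension $n$, and let $\rho^2$ be the bottom of its spectrum. Let $\Gamma$ be a torsion-free discrete subgroup of its connected isometry group, with critical exponent $\delta$, and let $M=\Gamma\backslash X$.

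Write $P=\sqrt{-\Delta-\rho^2}$, and let $\Pi$ be the spectral projection of $-\Delta_M$ onto $[\rho^2,\infty)$. If $\delta\le\rho$, then $\Pi=I$. Fix $\kappa>0$ and $\tilde\kappa>\rho$, and put
$$\omega(z)=\sqrt{z^2+\kappa^2},\qquad W_t^\sigma=(P^2+\tilde\kappa^2)^{-\sigma/2}e^{it\omega(P)}\Pi .$$
The case $\kappa=\rho$ is the wave equation.

### Previous results

H.-W. Zhang [Z1] extended the estimates of Anker and Pierfelice [AP] to quotients. He proved that if $\Gamma$ is **convex cocompact** and **$\delta<\rho$**, then for $n\ge3$, $2<q<\infty$ and $\sigma\ge(n+1)(\frac12-\frac1q)$,
$$\|W_t^\sigma\|_{L^{q'}\to L^q}\lesssim\begin{cases}|t|^{-(n-1)(\frac12-\frac1q)},&0<|t|<1,\\ |t|^{-3/2},&|t|\ge1.\end{cases}\tag{1.1}$$
For $n=2$ he obtained the same with a logarithmic factor at small times.

Higher rank symmetric spaces were treated in [Z2, AZ]. The extension to quotients in [Z2] still requires a small critical exponent, and it assumes a uniform bound on the Poincaré series. Dai and Wang [DW] prove Klein–Gordon Strichartz estimates on asymptotically hyperbolic manifolds without trapping.

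The pressure condition $\delta<\rho$ also underlies the Schrödinger dispersive estimates of Burq, Guillarmou and Hassell [BGH]. Without it, Bourgain and Dyatlov [BD] proved an essential spectral gap on all convex cocompact surfaces. This led to Schrödinger Strichartz estimates on these surfaces, with an $\varepsilon$ loss by Wang [W] and without loss by Huang, Sogge, Tao and Zhang [HSTZ]. Those estimates are integrated in time, and [HSTZ] remark that dropping the pressure condition seems to rule out the dispersive estimates used previously. I know of no earlier lossless global fixed-time estimate with $\delta\ge\rho$.

### New results

For a hyperbolic surface, $\rho=1/2$. Let $R(z)=(-\Delta-\frac14-z^2)^{-1}$, continued meromorphically from $\operatorname{Im}z>0$. Its residue $\mathcal R$ at $z=0$ vanishes unless the bottom of the continuous spectrum is a resonance.

**Theorem 1.** Let $M=\Gamma\backslash\mathbb H^2$, $\Gamma\ne\{1\}$, be any convex cocompact surface of infinite area. There is $q_0=q_0(M)\in(2,\infty]$ such that, for $2<q<q_0$ and $\sigma\ge3(\frac12-\frac1q)$,
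$$\|W_t^\sigma\|_{L^{q'}\to L^q}\lesssim t^{-(\frac12-\frac1q)}\qquad(0<t\le1),\tag{1.2}$$
$$\big\|W_t^\sigma-c_\sigma t^{-1/2}e^{i\kappa t}\mathcal R\big\|_{L^{q'}\to L^q}\lesssim t^{-3/2}\qquad(t\ge1),\tag{1.3}$$
where $c_\sigma=(2\kappa/\pi)^{1/2}e^{-i\pi/4}\tilde\kappa^{-\sigma}$. Moreover:

(a) one can take $q_0=\infty$ if $\delta\le1/2$;

(b) there is an absolute constant $\delta_0>1/2$ such that one can take $q_0=\infty$ if $\delta<\delta_0$.

Negative times follow by complex conjugation. Thus Zhang's estimate holds for $q<q_0$, whatever the value of $\delta$, precisely when there is no threshold resonance. If there is one, as happens when $\delta=1/2$, the decay rate is exactly $|t|^{-1/2}$. The projection $\Pi$ is necessary for $\delta>1/2$, since there are then $L^2$ eigenfunctions. Part (b) uses the recent preprint [CD]; nothing else depends on it.

The second theorem replaces convex cocompactness by a necessary and sufficient condition. It allows infinitely generated groups.

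**Theorem 2.** Let $X$ have rank one, $n\ge3$, and $\delta<\rho$. Then (1.1) holds if and only if the injectivity radius of $M$ is bounded below.

I do not obtain the lossless estimate for $q\ge q_0$ on general surfaces, and I do not treat $\delta\ge\rho$ when $n\ge3$.

### Method

For $\delta\ge1/2$, summing the standard kernel bounds over $\Gamma$ gives no decay. At frequency $\lambda$ we use three different arguments.

* If the wave spends time at most $(1+\eta)\log\lambda$ near the convex core, we use an incidence estimate for thin annuli (§3). This is the main new ingredient. It counts short chords, as in Jarník's bound for lattice points on convex curves [J].
* If it spends longer there, the fractal uncertainty principle gives a gain on $L^2$ (§4). We follow the strategy of [DZ], with unequal propagation times as in [DJN].
* After a large multiple of $\log\lambda$, we use the spectral gap (§6).

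## 2. Preliminaries

In §§2–6, $M$ is as in Theorem 1 and $\mathbb H=\mathbb H^2$. Put
$$\theta=1-2/q,\qquad \bar\delta=\max(\delta,1/2)<1,\qquad \eta=(1-\bar\delta)/32 .$$

### 2.1. Quoted results

A subset of the line or circle is *$c$-porous on scales $r_0$ to $r_1$* if every interval $I$ with $r_0\le|I|\le r_1$ contains an interval of length $c|I|$ that misses the set.

**(A)** [B, Ch. 14] For fixed $o$, $\#(\Gamma o\cap B(o,r))\lesssim e^{\bar\delta r}$. The limit set $\Lambda$ is Ahlfors $\delta$-regular, hence porous on scales $0$ to $1$. Porosity is preserved by bi-Lipschitz maps, and the $r$-neighborhood of such a set is porous on scales $Cr$ to $1$.

**(B)** [B, Chs. 6, 7, 14] The spectrum of $-\Delta_M$ consists of the absolutely continuous part $[1/4,\infty)$ and finitely many eigenvalues in $(0,1/4)$. The only possible real pole of $R(z)$ is $0$. It is at most simple, and it occurs if $\delta=1/2$.

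**(C)** [BD, Theorem 2] There is $\beta>0$ such that, for $\chi\in C_c^\infty(M)$,
$$\|\chi R(z)\chi\|_{2\to2}\lesssim1\qquad(|\operatorname{Im}z|\le\beta,\ |\operatorname{Re}z|\text{ large}).$$
By [CD, Theorem 1.2] and [DZ, Theorem 3], one can take $\beta=1/100$ when $0.5\le\delta\le0.505$.

**(D)** (Fractal uncertainty principle of [BD], in the form of [DJN, §2.4], rescaled.) For each $c>0$ there are $C,\varepsilon_1>0$ with the following property. Let $r>0$ and $L\ge1$. Suppose $Y\subset\mathbb R$ is $c$-porous on scales $(Lr)^{-1}$ to $r^{-1}$, and $\Omega\subset\mathbb R$ is $c$-porous on scales $r$ to $Lr$. Then
$$\operatorname{supp}\hat G\subset\Omega\ \Longrightarrow\ \|G\|_{L^2(Y)}\le CL^{-\varepsilon_1}\|G\|_2 .$$

**(E)** [H, I] On $\mathbb H$, the kernel of $m(P)$ is $\frac1{2\pi}\int_0^\infty m(z)\varphi_z(r)\,z\tanh(\pi z)\,dz$. Here $|\varphi_z|\le1$, and for $z\ge1/2$,
$$\varphi_z(r)=\sum_\pm e^{\pm izr}c_\pm(z,r),\qquad|\partial_z^kc_\pm|\lesssim z^{-k}(1+z\sinh r)^{-1/2}.$$
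For $r\ge1$, all $r$-derivatives of $c_\pm$ obey the same bounds.

### 2.2. The convex hull

Let $\mathcal C$ be the convex hull of $\Lambda$, let $p$ be the nearest point projection onto $\mathcal C$, and let $s(x)=d(x,\mathcal C)$. Divide $M$ into the layers $M_i=\{i\le s<i+1\}$, $i\ge0$.

The Gromov product is $(y|z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$. The law of cosines gives
$$\sin\tfrac12\angle_x(y,z)\le e^{-(y|z)_x}\le e^{d(y,z)-d(x,y)}.\tag{2.1}$$
By the standard property of projections onto convex sets in $\mathbb H$, there is $R_0$ such that
$$d(px,py)\ge R_0\ \Longrightarrow\ d(x,y)\ge s(x)+d(px,py)+s(y)-R_0.\tag{2.2}$$
Call $(x,y)$ *distant* if $d(px,py)\ge R_0$. For any $x,y$, all but $O(1)$ of the pairs $(x,\gamma y)$ are distant. Since $\Gamma\backslash\mathcal C$ is compact, (A) and (2.2) give
$$\#(\Gamma y\cap B(x,r))\lesssim1+e^{\bar\delta(r-s(x)-s(y))}.\tag{2.3}$$
Taking $z=px$ in (2.1), we also obtain:

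**(2.4)** The directions at $x$ of all $y$ with $(x,y)$ distant lie in one interval of length $O(e^{-s(x)})$.

### 2.3. The kernel at frequency $\lambda$

Let $a$ range over a bounded subset of $C_c^\infty([1/4,4])$, let $\lambda\ge2$, and set
$$U_t=e^{itP}a(P/\lambda)\Pi .$$
Fix $A\ge10$. Constants may depend on $A$. An operator is *negligible* if its $L^{q'}\to L^q$ norm is $O(\lambda^{-K})$ for every $K$ and every $2\le q\le\infty$.

**Lemma 3.** We have $\|U_t\|_{1\to\infty}\lesssim\lambda^2$ for all $t$, and $\|U_t\|_{1\to\infty}\lesssim\lambda^{3/2}t^{-1/2}$ for $0<t\le3$.

For $3\le t\le A\log\lambda$, $U_t$ differs by a negligible operator from the operator $V_t$ with kernel $\sum_\gamma v_t(d(x,\gamma y))$, where
$$v_t(r)=\lambda^{3/2}e^{-t/2}\int e^{i\lambda\tau(t-r)}b_t(\tau,r-t)\,d\tau\tag{2.5}$$
and $b_t$ lies in a bounded subset of $C_c^\infty([1/4,4]\times[-1,1])$.

*Proof.* Write $a(z)=\int\check a(u)e^{iuz}du$. Take $\zeta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put
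$$a^\flat(z)=\int\check a(u)\zeta(u/\lambda)e^{iuz/\lambda}du,\qquad m(z)=e^{itz}a^\flat(z)+e^{-itz}a^\flat(-z).$$
Let $0\le t\le A\log\lambda$. For $z\ge0$ we have $m(z)-e^{itz}a(z/\lambda)=O(\lambda^{-K}\langle z\rangle^{-K})$. All moments of $\check a$ vanish, so Taylor's formula gives $m=O(\lambda^{-K})$ on $i[-\frac12,\frac12]$. Since $(1-\Delta)^{-1}$ maps $L^2(M)$ to $L^\infty(M)$, the operator $U_t-m(P)$ is negligible.

By finite propagation speed, the kernel of $m(P)$ on $\mathbb H$ is supported in $r\le t+1$, and its kernel on $M$ is the sum over $\Gamma$. This sum has $O(\lambda^A)$ terms, so pointwise errors $O(\lambda^{-\infty})$ supported in $r\le t+1$ are negligible.

Up to such errors, (E) and integration by parts bound the kernel on $\mathbb H$ by
$$C_K\lambda^2(1+\lambda\sinh r)^{-1/2}(1+\lambda|t-r|)^{-K}.$$
This proves the bound for $t\le3$. The case $t=0$ and $TT^*$ give $\|a(P/\lambda)\Pi\|_{2\to\infty}\lesssim\lambda$, also for a cutoff with slightly larger support. The first bound follows. For $t\ge3$, the $c_+$ term is negligible, and we may multiply the $c_-$ term by $\zeta(r-t)$. This gives (2.5). ∎

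## 3. Incidences with thin annuli

Let $h>0$ be small and $t\ge2$. Define
$$S(x)=\{y\in\mathbb H:|d(x,y)-t|\le h\},\qquad \mathsf n(x,y)=\#(\Gamma y\cap S(x)),$$
and let $\ell(y,y')=2\sinh\frac12d(y,y')$. We need three geometric facts.

**(G1)** If $y,y'\in S(x)$, then
$$e^t\angle_x(y,y')\lesssim\ell(y,y')\lesssim h+e^t\angle_x(y,y').$$
In particular $\{y'\in S(x):\ell(y,y')\le L\}$ has area $O(hL)$.

**(G2)** Suppose $\vartheta\lesssim1\lesssim e^r\vartheta$. The points at distance $r+O(1)$ from the vertex of a sector of angle $O(\vartheta)$, and inside that sector, lie in a ball of radius $r+\log\vartheta+O(1)$.

Both follow from the law of cosines
$$\sinh^2\tfrac d2=\sinh^2\tfrac{r-r'}2+\sinh r\sinh r'\sin^2\tfrac\phi2 .$$
For (G2), center the ball on the axis of the sector at distance $\log(1/\vartheta)+O(1)$ from the vertex.

**(G3)** There is $c_0>0$ with the following property. Suppose $0<\ell=\ell(y,y')\le c_0e^t$. Then the directions at $y$ of the points $x\in S(y)\cap S(y')$ lie in two intervals of length $O(h/\ell)$. They are within $O(1/\ell)$ of the direction of $y'$.

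To see this, we may assume $\ell\gg h$. Put $d=d(y,y')\le2t-2$, $r=d(x,y)$ and $r'=d(x,y')$. Then
$$\sin^2\tfrac12\angle_y(x,y')=\frac{\sinh\frac{r'+r-d}2\,\sinh\frac{r'-r+d}2}{\sinh r\,\sinh d}=w^2\big(1+O(h\coth\tfrac d2)\big),$$
where
$$w^2=\frac{\sinh(t-d/2)}{2\sinh t\cosh(d/2)}\le\frac1{1+e^d}.$$
So the angle is $2\arcsin w+O(h/\ell)$, which proves (G3).

**Proposition 4.** Let $E\subset M_i$ and $F\subset M_j$ have positive area, and let $N=e^{t-i-j}$. If $N\le3h^{-1-\eta}$, then
$$\frac1{|E||F|}\iint_{E\times F}\mathsf n\ \lesssim\ 1+\mathbf 1_{N\ge1}\,N^{(1-\eta)/2}\Big(1+\frac{e^th^4}{|E||F|}\Big)^{1/4}.$$

The pointwise bound (2.3) gives only $1+N^{\bar\delta}$. What matters here is that the exponent $(1-\eta)/2$ is below $1/2$.

*Proof.* By (2.3) we may assume that $N$ is large. The hypothesis gives $1+Nh\lesssim N^\eta$.

Let $\tilde E,\tilde F\subset\mathbb H$ be the preimages of $E,F$. Let $\mu,\nu$ be the measures with densities $\mathbf 1_{\tilde E}/|E|$ and $\mathbf 1_{\tilde F}/|F|$. Each has mass $1$ on a fundamental domain. We measure $\Gamma$-invariant sets of pairs or triples modulo $\Gamma$. This can be done by restricting any one variable to a fundamental domain.

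Let $\mathcal I$ be the set of distant pairs $(x,y)\in\tilde E\times\tilde F$ with $y\in S(x)$. The quantity to be estimated is the $\mu\times\nu$ measure of $\mathcal I$, plus $O(1)$. By (2.3), for $L\ge1$, $y\in\tilde F$ and $z\in\mathbb H$,
$$\nu\{y':\ell(y,y')\le Le^j\}\lesssim L^{2\bar\delta},\qquad\nu(B(z,j+\log L))\lesssim L.\tag{3.1}$$
The same holds for $\mu$, with $i$ in place of $j$.

Put $n_E=\max(1,|E|e^{-i}h^{-2})$ and $n_F=\max(1,|F|e^{-j}h^{-2})$. If $n_En_F>N$, decrease these numbers, keeping both at least $1$, until $n_En_F=N$. Set $Q=N/(n_En_F)$. Then
$$1\le Q\le1+\frac{e^th^4}{|E||F|}.$$
By symmetry assume $n_F\le n_E$, so that $n_F\le N^{1/2}$ and $n_E\le N$.

*Step 1: concentration restricts directions.* For $(x,y)\in\mathcal I$ define
$$k_F(x,y)=\nu\{y'\in S(x):\ell(y,y')\le e^j\},\qquad k_E(x,y)=\mu\{x'\in S(y):\ell(x,x')\le e^i\}.$$
Both are $O(1)$ by (3.1). Let $u,v\in\{1,2,4,\dots\}$ be minimal such that
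$$k_F\le\alpha:=u\,n_F^{-1/2},\qquad k_E\le\alpha':=v\,n_E^{-1/2}.$$
Then $\alpha,\alpha'\lesssim1$, and the values of $(u,v)$ divide $\mathcal I$ into $O(\log^2N)$ classes. Fix a class $\mathcal J$ and let $m$ be its measure. It suffices to prove
$$m^2\lesssim N^{1-2\eta}Q^{1/2}.\tag{3.2}$$

We claim:

**(3.3)** For each $y$, the directions at $y$ of the points $x$ with $(x,y)\in\mathcal J$ are covered by $O(1/\alpha)$ intervals of length $e^{-j}/(\alpha n_F)$.

If $u=1$ or $n_F=1$, this follows from (2.4). Otherwise $k_F>\alpha/2$ on $\mathcal J$, and $n_F\le|F|e^{-j}h^{-2}$. Put $\ell_0=c\alpha|F|/h$ with $c$ small. By (G1), for each such $x$ the set
$$\{y'\in S(x):\ell_0\le\ell(y,y')\le e^j\}$$
has $\nu$-mass at least $\alpha/4$.

Take a maximal family of these $x$ whose directions at $y$ are $h/\ell_0$-separated. By (G3), the corresponding sets have bounded overlap. By (3.1), their union has mass $O(1)$. So the family has $O(1/\alpha)$ members. Since $h/\ell_0\lesssim e^{-j}/(\alpha n_F)$, the claim follows.

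In the same way, the directions at each $x$ are covered by $O(1/\alpha')$ intervals of length $e^{-i}/(\alpha'n_E)$.

*Step 2: counting chords.* Let $1\le L\le c_0N$. Divide the directions at $x$ into sectors of angle about $cLe^{j-t}=cLe^{-i}/N$, with $c$ small. By (G1), two points of $S(x)$ in one sector satisfy $\ell\le Le^j$. By (2.4) and Step 1, the points $y$ with $(x,y)\in\mathcal J$ occupy $O(Z)$ sectors, where
$$Z=\min\Big(\frac NL,\ \frac1{\alpha'}+\frac N{Lv^2}\Big).$$
Cauchy–Schwarz gives $m^2\lesssim ZT$, where $T$ is the $\mu\times\nu\times\nu$ measure of
$$\{(x,y,y'):(x,y),(x,y')\in\mathcal J,\ \ell(y,y')\le Le^j\}.$$
The triples with $\ell(y,y')\le e^j$ contribute at most $\alpha m$.

For the other triples, first fix $y$ and $y'$. By (G3), $x$ lies in two sectors at $y$ of angle $O(he^{-j})$. Cover these by $O(1+Nh)$ sectors of angle $ce^{i-t}$. In each of them the admissible $x$ have $\mu$-mass at most $\alpha'$, by (G1) and the bound $k_E\le\alpha'$. So the admissible $x$ have total mass $O(N^\eta\alpha')$.

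Now fix only $y$. The admissible $y'$ have mass $O(L^{2\bar\delta})$ by (3.1). For a second bound, consider those with $Ke^j<\ell(y,y')\le2Ke^j$, where $1\le K<L$ is dyadic. By (G3) and (3.3), they lie in $O(1/\alpha)$ sectors at $y$ of angle
$$O\big(e^{-j}(K^{-1}+(\alpha n_F)^{-1})\big),$$
at distance $2\log(Ke^j)+O(1)$ from $y$. By (G2) and (3.1), each sector contributes mass $O(K+K^2/(\alpha n_F))$. Summing over $K$, the admissible $y'$ have mass $O(Y)$, where
$$Y=\min\Big(L^{2\bar\delta},\ \frac L\alpha+\frac{L^2}{u^2}\Big).$$

Thus $m^2\lesssim Z(\alpha m+N^\eta\alpha'Y)$, and hence
$$m^2\lesssim(\alpha Z)^2+N^\eta\alpha'ZY.\tag{3.4}$$
The last term is absent if $L=1$.

*Step 3: choosing $L$.* Note that $\alpha\alpha'=uv\,Q^{1/2}N^{-1/2}$ and $\alpha'/\alpha\le v/u$.

Suppose first that $v\le N^{4\eta}$. Take $L=\alpha N^{1/2+\eta}\ge N^{1/4}$ and use $Z\le N/L$. Then $\alpha Z\le N^{1/2-\eta}$. Since $L^{2\bar\delta}\le L^2N^{-16\eta}$, the two bounds for $Y$ give
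$$\alpha'ZY\le N^{1+\eta}Q^{1/2}\,uv\,N^{-16\eta},\qquad\alpha'ZY\lesssim N^{1+\eta}Q^{1/2}\,v/u .$$
Their geometric mean gives $\alpha'ZY\lesssim N^{1-7\eta}Q^{1/2}v\le N^{1-3\eta}Q^{1/2}$.

Suppose next that $v>N^{4\eta}$. Take $L=\max(1,\alpha N^{1/2+\eta}v^{-2})$. The second bound for $Z$ gives
$$\alpha Z\lesssim n_E^{1/2}/v+N^{1/2-\eta}\lesssim N^{1/2-\eta}.$$
If $L>1$, the second bound for $Y$ gives
$$\alpha'ZY\lesssim\frac{\alpha'}\alpha N^{1/2-\eta}\Big(\frac L\alpha+\frac{L^2}{u^2}\Big)\le\frac N{uv}+\frac{N^{1+\eta}Q^{1/2}}{uv^3}\lesssim N^{1-3\eta}Q^{1/2}.$$

In both cases $L\le c_0N$ for large $N$, and (3.4) implies (3.2). ∎

For parts (a) and (b) of Theorem 1 we need a pointwise version of the chord count.

**Lemma 5.** Uniformly in $x,y,t$ and small $h$,
$$\mathsf n(x,y)\lesssim e^{2\bar\delta t/3}+e^{\bar\delta t}h^{1/6}.$$

*Proof.* Let $x,y$ lie over $M_i,M_j$. Put $N=e^{t-i-j}$, $H=\min(N,1/h)$ and $L=H^{1/3}$. By (2.3) we may assume $H$ is large. Let $m$ be the number of $y'\in\Gamma y\cap S(x)$ with $(x,y')$ distant. Use the sectors at $x$ from Step 2.

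For each such $y'$, (2.2) gives $d(px,py')=\log N+O(1)$. Choose $w\in\Gamma o$ within $O(1)$ of the point of $[px,py']$ at distance $\log(N/L)$ from $px$. Then $d(w,y')\le j+\log L+O(1)$, so (2.1) gives $\angle_x(y',w)\lesssim Le^{j-t}$. There are $O((N/L)^{\bar\delta})$ possible $w$. Hence $O((N/L)^{\bar\delta})$ sectors are occupied.

Write a pair of these points lying in one sector as $(\gamma y,\gamma gy)$, so that $\ell(y,gy)\le Le^j$. By (2.3) there are $O(L^{2\bar\delta})$ possible $g$. Only $O(1)$ of them have $\ell(y,gy)\le e^j$, and these give $O(m)$ pairs.

For any other $g$, the point $\gamma^{-1}x$ lies in $S(y)\cap S(gy)$. By (G3) and (G2), this set lies in two balls of radius $i+\log(N/H)+O(1)$. By (2.3) there are $O((N/H)^{\bar\delta})$ possible $\gamma$. Cauchy–Schwarz now gives
$$m^2\lesssim(N/L)^{\bar\delta}\big(m+(L^2N/H)^{\bar\delta}\big).$$
Since $L^2/H=1/L$, we get $m\lesssim N^{\bar\delta}H^{-\bar\delta/3}$, which implies the lemma. ∎

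## 4. An $L^2$ gain after time $(1+\eta)\log\lambda$

From now on $a$ is supported in $[1/2,2]$.

**Proposition 6.** There is $\varepsilon_0>0$, depending only on $M$ and not on $A$, such that
$$\|\mathbf 1_{M_i}U_t\mathbf 1_{M_j}\|_{2\to2}\lesssim\lambda^{-\varepsilon_0}\qquad\text{if}\quad i+j+(1+\eta)\log\lambda\le t\le A\log\lambda .$$

*Proof.* Assume $\lambda$ is large. Let $f,g$ be unit vectors supported in $M_j,M_i$. Write $t=t_1+t_2$, where
$$t_1=j+(\tfrac34+\eta)\log\lambda,\qquad t_2\ge i+\tfrac14\log\lambda .$$
Factor $U_t$ using a second cutoff equal to $1$ on $[1/2,2]$. By Lemma 3,
$$\langle U_tf,g\rangle=\langle u,w\rangle+O(\lambda^{-\infty}),\qquad u=V_{t_1}f,\quad w=V_{t_2}^*g,$$
where $V_{t_2}$ is built from the second cutoff, and $\|u\|_2,\|w\|_2\lesssim1$.

Take a uniformly smooth partition $\sum\chi^2=1$ on $M$, subordinate to small embedded discs with bounded overlap. Lift each disc to $\mathbb H$. Only $\lambda^{O(1)}$ discs meet the support of $u$.

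By (2.5), $\chi u$ and $\chi w$ are superpositions, of total weight $\lambda^{O(1)}$, of the waves
$$e^{-i\lambda\tau d(x,y)}\psi(x)\qquad\text{and}\qquad e^{i\lambda\tau'd(x,y')}\psi'(x),\tag{4.1}$$
respectively. Here $\tau,\tau'\in[1/4,4]$, and the amplitudes are supported in the disc and have bounded derivatives. Also
$$s(y)<j+1,\quad d(x,y)=t_1+O(1),\qquad s(y')<i+1,\quad d(x,y')=t_2+O(1).$$
So any $O(\lambda^{-\infty})$ bound can be checked on individual waves. By (2.1),
$$\angle_x(y,py)\lesssim\lambda^{-3/4-\eta},\qquad\angle_x(y',py')\lesssim\lambda^{-1/4}.\tag{4.2}$$

*Step 1: discs far from the core.* Suppose the disc is at distance at least $1$ from $\mathcal C$. Seen from any of its points, $\mathcal C$ lies in a cone of half-angle $\arcsin(1/\cosh1)<\pi/4$. By (4.2), the gradient of $\tau d(x,y)+\tau'd(x,y')$ is bounded below. Integration by parts gives $\langle\chi u,\chi w\rangle=O(\lambda^{-\infty})$.

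A fixed finite set of discs remains. Fix one, and use the Poincaré disc model centered at its center. Every point $w_0\in\mathcal C$ is within Euclidean distance $O(1-|w_0|)$ of $\Lambda$. Applying this to $py,py'$ and using (4.2), we find $\xi,\xi'\in\Lambda$ with
$$|y-\xi|\lesssim\lambda^{-3/4-\eta},\qquad|y'-\xi'|\lesssim\lambda^{-1/4}.\tag{4.3}$$

Identify boundary points with angles, and let
$$B(x,b)=\log\frac{1-|x|^2}{|x-e^{ib}|^2}.$$
Then $\nabla_xB$ is the unit vector pointing toward $b$. The Helgason transform
$$\mathcal FG(z,b)=\int G(x)e^{(1/2-iz)B(x,b)}dx$$
is, up to a constant, an isometry into $L^2(\mathbb R_+\times S^1,\ z\tanh(\pi z)\,dz\,db)$ [H].

*Step 2: localization of $\mathcal F(\chi u)$.* The phase is $-zB(x,b)-\lambda\tau d(x,y)$. If $z\notin J=[\lambda/8,8\lambda]$, its gradient is $\gtrsim z+\lambda$, so the integral is $O((z+\lambda)^{-\infty})$.

Let $z\in J$. The function $d(x,y)-d(0,y)$ is smooth in $y$ up to the boundary circle, where it equals $-B(x,\cdot)$. By (4.3), the phase is a constant plus
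$$\big[-zB(x,b)+\lambda\tau B(x,\xi)\big]+O_{C^\infty}(\lambda^{1/4-\eta}).$$
The bracket has gradient comparable to $D=|z-\lambda\tau|+\lambda|b-\xi|$, and all its derivatives are $O(D)$.

Let $Y$ be the $\lambda^{-3/4-\eta/2}$-neighborhood of $\Lambda$. If $b\notin Y$, then $D\gtrsim\lambda^{1/4-\eta/2}$, and the integral is $O(\lambda^{-\infty})$. By Plancherel's theorem it now suffices to prove, uniformly in $z\in J$,
$$\|\mathcal F(\chi w)(z,\cdot)\|_{L^2(Y)}\lesssim\lambda^{-\varepsilon_0}\|\mathcal F(\chi w)(z,\cdot)\|_{L^2(S^1)}+O(\lambda^{-\infty}).\tag{4.4}$$

*Step 3: Fourier localization of $\mathcal F(\chi w)$.* Take a partition $\sum_I\phi_I^2=1$ on the circle. Here $\phi_I$ is supported in an interval $I$ of length $\lambda^{-1/4}$ with center $b_I$, and $\phi_I^{(k)}=O(\lambda^{k/4})$. Regard $G_I=\phi_I\,\mathcal F(\chi w)(z,\cdot)$ as a function on $\mathbb R$. Then $\hat G_I(\zeta)$ is a superposition of integrals in $(x,b)$ with phase
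$$\Psi=-\zeta b-zB(x,b)+\lambda\tau'd(x,y').$$

Suppose $|\nabla\Psi|\ge\lambda^{3/4}$ on the support of the amplitude. The higher derivatives of $\Psi$ are $O(\lambda)$, so each integration by parts gains $\lambda^{-1/2}$. There is also rapid decay for $|\zeta|\gg\lambda$. Such an integral is $O(\lambda^{-K}\langle\zeta\rangle^{-K})$ for every $K$.

Otherwise $|\nabla\Psi|<\lambda^{3/4}$ at some point $(x,b)$ of the support. Let $b'$ be the other endpoint of the geodesic from $b$ through $x$. Then $|b-b'|\gtrsim1$. The bound on $\nabla_x\Psi$ says that the directions from $x$ to $b$ and to $y'$ are opposite up to $O(\lambda^{-1/4})$. By (4.3), $b'=\xi'+O(\lambda^{-1/4})$.

Differentiating $|\nabla_xB|^2=1$ in $b$ shows that $\partial_bB$ is constant along this geodesic. Letting $x\to b'$ gives
$$\partial_bB(x,b)=-\cot\tfrac{b-b'}2 .$$
So the bound on $\partial_b\Psi$ yields $\zeta=z\cot\frac{b_I-\xi'}2+O(\lambda^{3/4})$.

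Consequently, up to $O(\lambda^{-\infty})$ in $L^2$, $\hat G_I$ is supported in the $C\lambda^{3/4}$-neighborhood $\Omega$ of
$$\big\{z\cot\tfrac{b_I-\xi'}2:\ \xi'\in\Lambda,\ |\xi'-b_I|\ge c\big\}.$$
By (A), $\Omega$ is porous on scales $C_1\lambda^{3/4}$ to $\lambda/8$, and $Y$ is porous on scales $C_1\lambda^{-3/4-\eta/2}$ to $1$. The porosity constants depend only on $M$. Apply (D) with $r=C_1\lambda^{3/4}$ and $L=\lambda^{\eta/3}$:
$$\|G_I\|_{L^2(Y)}\lesssim\lambda^{-\eta\varepsilon_1/3}\|G_I\|_2+O(\lambda^{-\infty}).$$
Squaring and summing over $I$ gives (4.4). ∎

## 5. Decay for logarithmic times

**Proposition 7.** There is $c=c(M,q,A)>0$ such that
$$\|U_t\|_{q'\to q}\lesssim\lambda^{3\theta/2}e^{-ct}\qquad(3\le t\le A\log\lambda)$$
in each of the following cases:

(i) $2<q<q_1:=\min(4,2+4\varepsilon_0)$, with $A$ arbitrary;

(ii) $2<q<\infty$, $\bar\delta<3/4$ and $(\bar\delta-\frac12)A<\frac16$.

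*Proof.* We may assume $\lambda$ is large and replace $U_t$ by $V_t$. Put $h=1/\lambda$, and let $\mathsf n_r$ be the counting function of §3 with radius $r$. By (2.5),
$$|V_t(x,y)|\lesssim\lambda^{3/2}e^{-t/2}\sum_{|k|\le\lambda}\langle k\rangle^{-2}\,\mathsf n_{t+kh}(x,y).\tag{5.1}$$
In case (ii), Lemma 5 gives $\|V_t\|_{1\to\infty}\lesssim\lambda^{3/2}e^{-ct}$. Interpolation with $\|V_t\|_{2\to2}\lesssim1$ finishes that case.

In case (i), write $V_t=V'+V''$, where
$$V''=\sum_{i+j\le t-(1+\eta)\log\lambda}\mathbf 1_{M_i}V_t\mathbf 1_{M_j}.$$
Proposition 6 and Lemma 3 give $\|V''\|_{2\to2}\lesssim\lambda^{-\varepsilon_0}\log^2\lambda$ and $\|V''\|_{1\to\infty}\lesssim\lambda^2$. The condition $q<2+4\varepsilon_0$ means $\theta/2<\varepsilon_0(1-\theta)$. So interpolation gives
$$\|V''\|_{q'\to q}\lesssim\lambda^{3\theta/2-c}\le\lambda^{3\theta/2}e^{-ct/A}.$$
It also follows that $\|V'\|_{2\to2}\lesssim1$.

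Let $E,F\subset M$ have finite area. Apply Proposition 4 to $E\cap M_i$ and $F\cap M_j$, for each pair of layers occurring in $V'$ and each radius $r$ in (5.1). Only $O(t^2)$ pairs have $N=e^{r-i-j}\ge1$. For these, $e^rh^4\lesssim e^{i+j}N^\eta h^3$, so
$$N^{(1-\eta)/2}(e^rh^4)^{1/4}\lesssim e^{(1/2-\eta/4)t}h^{3/4}.$$
Put $\Xi=\lambda^{3/2}(|E||F|)^{1/2}$. Summing over the layers gives
$$\iint_{E\times F}|V'(x,y)|\lesssim e^{-\eta t/5}(\Xi+\Xi^{1/2})(|E||F|)^{1/2}.$$
Combine this with the $L^2$ bound. For $|f|\le\mathbf 1_F$ and $|g|\le\mathbf 1_E$,
$$|\langle V'f,g\rangle|\lesssim(|E||F|)^{1/2}\min\big(1,e^{-\eta t/5}(\Xi+\Xi^{1/2})\big)\lesssim e^{-\eta t/10}\lambda^{3/4}(|E||F|)^{3/4}.$$
This is a restricted weak type $(4/3,4)$ estimate. Marcinkiewicz interpolation with the $L^2$ bound gives $\|V'\|_{q'\to q}\lesssim\lambda^{3\theta/2}e^{-\eta\theta t/5}$ for $2<q<4$. ∎

## 6. Long times and the proof of Theorem 1

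**Lemma 8.** Let $2<q<\infty$, and let $0<\beta'\le\beta$ with $\beta'<\theta/2$. Then $R(z):L^{q'}(M)\to L^q(M)$ is meromorphic near the strip $|\operatorname{Im}z|\le\beta'$. Its norm there is $O(|z|^4)$ for $|\operatorname{Re}z|$ large.

*Proof.* Each funnel of $M$ is half of a hyperbolic cylinder. Let $R'(z)$ be the resolvent on the disjoint union of these cylinders. Its kernel is the periodization of
$$G_z(r)=\frac1{2\pi}\int_r^\infty\frac{e^{izu}\,du}{\sqrt{2\cosh u-2\cosh r}}.$$
For $\operatorname{Im}z\ge-\beta'$ we have $|G_z(r)|\lesssim(1+|\log r|)e^{-(1/2-\beta')r}$.

The part $r<1$ maps $L^{q'}$ to $L^q$ by Young's inequality. Consider the part $k\le r<k+1$, $k\ge1$. Its $L^1\to L^\infty$ norm is $O(k^2e^{(\beta'-1/2)k})$, because a cyclic orbit has $O(k)$ points in a ball of radius $k+1$. Its $L^2\to L^2$ norm is $O(k^2e^{\beta'k})$, by the Kunze–Stein bound $\|\cdot*\psi\|_{2\to2}\le\int|\psi|\varphi_0$ [Z1, Proposition 3.2]. The interpolated norms $k^2e^{(\beta'-\theta/2)k}$ are summable. So $R'(z):L^{q'}\to L^q$ is holomorphic and uniformly bounded near $\operatorname{Im}z\ge-\beta'$.

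Let $\mathbf 1_{\rm f}$ be the indicator of the funnels. Choose a smooth $\psi$ supported in their interior, with $1-\psi$ compactly supported. Put
$$S=\psi R'\mathbf 1_{\rm f},\qquad T=1-\psi+[\Delta,\psi]R'\mathbf 1_{\rm f}.$$
Then $(-\Delta-\frac14-z^2)S=I-T$. Hence $R=S+RT$ for $\operatorname{Im}z$ large. Transposing this identity and substituting gives
$$R=S+S^{\mathsf t}T+T^{\mathsf t}RT.\tag{6.1}$$

In dimension two, $H^1_{\rm loc}\subset L^q_{\rm loc}$. So $T:L^{q'}\to H^{-1}$ is uniformly bounded, and its range is supported in a fixed compact set. Interior elliptic estimates show that $S:L^{q'}\to H^1_{\rm loc}$ is $O(\langle z\rangle^2)$. Together with (C) and duality, they also show that $\chi R\chi:H^{-1}\to H^1$ is $O(|z|^4)$. Now (6.1) gives both the continuation and the bound. ∎

By (B) and Stone's formula,
$$m(P)\Pi=\int_0^\infty m(z)\mathcal E(z)\,dz,\qquad\mathcal E(z)=\frac z{\pi i}\big(R(z)-R(-z)\big).$$
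As a family of operators $L^{q'}\to L^q$, $\mathcal E$ is even and holomorphic near $\mathbb R$, and $\mathcal E(0)=\frac2{\pi i}\mathcal R$. It is $O(|z|^5)$ far out in the strip.

### The dyadic estimate

We claim that for all $t>0$, $\lambda\ge2$ and $K$,
$$\|e^{it\omega(P)}a(P/\lambda)\Pi\|_{q'\to q}\lesssim\lambda^{3\theta/2}\,t^{-\theta/2}(1+t)^{-K}\tag{6.2}$$
in the ranges of $q$ stated in Theorem 1, with $q_0=q_1$ in general.

For bounded $\lambda$, this follows from Stone's formula and integration by parts. Let $\lambda$ be large and set $A=24/\beta'$.

Suppose $t\ge A\log\lambda$. Extend $a$ by $\tilde a(x+iy)=\sum_{k\le K}a^{(k)}(x)(iy)^k/k!$, with $K\ge5$. On the rectangle $[\lambda/2,2\lambda]+i[0,\beta']$ we have
$$\operatorname{Im}\omega(z)\ge\tfrac12\operatorname{Im}z,\qquad|\bar\partial[\tilde a(z/\lambda)]|\lesssim\lambda^{-K-1}(\operatorname{Im}z)^K .$$
By Stokes' theorem, the left side of (6.2) is at most a constant times
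$$\lambda^6e^{-\beta't/2}+\lambda^{5-K}t^{-K-1}\lesssim t^{-K}.$$
This holds for every $2<q<\infty$.

Suppose $t\le A\log\lambda$. The functions $a(\tau)e^{it(\omega(\lambda\tau)-\lambda\tau)}$ form a bounded family in $C_c^\infty([1/2,2])$, so the operator in (6.2) has the form $U_t$. For $t\le3$, interpolate Lemma 3 with the $L^2$ bound. For $t\ge3$, use Proposition 7 as follows.

* Case (i) gives (6.2) for every $M$ and $2<q<q_1$.
* If $\delta\le1/2$, case (ii) applies for every $A$. This gives all $2<q<\infty$.
* If $\frac12<\delta<\delta_0:=\frac12+\frac1{14400}$ and $q\ge4$, then (C) allows $\beta'=1/100$. Thus $A=2400$ and case (ii) applies. Interpolating (6.2) with the $L^2$ bound then gives $2<q<4$.

### Summation

Choose a real even function $\phi$ with $\phi(0)=0$ and $\phi\neq0$ on $[1/2,2]$, whose Fourier transform is smooth and supported near $0$. Let $\lambda$ run over $2,4,8,\dots$.

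The sums $\sum_\lambda\pm\phi(z/\lambda)$ are even holomorphic symbols of order zero in $|\operatorname{Im}z|\le1$, uniformly in the signs. By [A], such symbols are bounded multipliers on $L^{q'}(\mathbb H)$. Their kernels are supported within the injectivity radius of $M$, so by localization they are also bounded on $L^{q'}(M)$. Since $q'\le2$, the inequalities of Khintchine and Minkowski give
$$\sum_\lambda\|\phi(P/\lambda)f\|_{q'}^2\lesssim\|f\|_{q'}^2.\tag{6.3}$$

A dyadic partition of unity gives
$$W_t^\sigma=W_t^{\rm low}+\sum_\lambda\lambda^{-\sigma}\phi(P/\lambda)\big[e^{it\omega(P)}a_\lambda(P/\lambda)\Pi\big]\phi(P/\lambda),$$
with $a_\lambda$ bounded in $C_c^\infty([1/2,2])$. We have $\sigma\ge3\theta/2$. So (6.2), (6.3), duality and Cauchy–Schwarz bound the $L^{q'}\to L^q$ norm of the sum by $C_Kt^{-\theta/2}(1+t)^{-K}$.

Finally, for an even $a_0\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$,
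$$W_t^{\rm low}=\frac12\int_{\mathbb R}e^{it\omega(z)}a_0(z)(z^2+\tilde\kappa^2)^{-\sigma/2}\mathcal E(z)\,dz .$$
This is bounded uniformly in $t$. The only critical point of $\omega$ is $0$, and $\omega''(0)=1/\kappa$. Stationary phase gives, in operator norm,
$$W_t^{\rm low}=\Big(\frac{\pi\kappa}{2t}\Big)^{1/2}e^{i\pi/4+i\kappa t}\,\tilde\kappa^{-\sigma}\mathcal E(0)+O(t^{-3/2}).$$
This proves (1.2) and (1.3), and hence Theorem 1. ∎

## 7. Proof of Theorem 2

Now let $X$ be any rank one space. The argument of [Z1, §3] proves (1.1) whenever $\delta<\rho$ and
$$\sup_{x,y\in X}\sum_{\gamma\in\Gamma}e^{-s\,d(x,\gamma y)}<\infty\qquad\text{for all }s>\delta.\tag{7.1}$$
Convex cocompactness is used there only to obtain (7.1), in [Z1, Lemma 3.3]. So sufficiency follows from the next proposition. Its proof uses a tree construction in the spirit of Bishop and Jones [BJ].

**Proposition 9.** Suppose the injectivity radius of $M$ is bounded below. Then for every $s>\delta$,
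$$\mathcal N(R):=\sup_{x,y}\#(\Gamma y\cap B(x,R))\lesssim e^{sR}.$$
In particular (7.1) holds.

*Proof.* By volume packing, $\mathcal N(R)$ is finite. Suppose $\mathcal N(R)e^{-sR}$ is unbounded. Then we can choose $R$, with both $R$ and $\mathcal N(R)e^{-sR}$ as large as we wish, such that
$$\mathcal N(r)\le2e^{-s(R-r)}\mathcal N(R)\qquad(0\le r\le R).\tag{7.2}$$
Choose $x,y$ attaining $\mathcal N(R)$. Every point of either orbit $\Gamma x$, $\Gamma y$ has exactly $\mathcal N(R)$ points of the other orbit within distance $R$. Below, $C$ denotes constants depending only on the hyperbolicity of $X$.

We construct paths $z_0=x,z_1,z_2,\dots$ that alternate between the two orbits. Given $z_k$, start with its $\mathcal N(R)$ possible successors $z$. Discard those with $d(z_k,z)\le R-l$. If $k\ge1$, also discard those with $(z_{k-1}|z)_{z_k}\ge l$. By thinness of triangles, the latter lie in a ball of radius $R-l+C$ centered on $[z_k,z_{k-1}]$. By (7.2), at least half of the successors remain if $l=l(s,X)$ is large.

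Among the remaining points, keep a maximal $10l$-separated subset. It has at least $c\,\mathcal N(R)$ elements, where $c>0$ depends only on $X$, $l$ and the injectivity radius. We choose $R\gg l$ with $c\,\mathcal N(R)\ge e^{sR}$.

Along every path,
$$(z_k|z_m)_{z_{k+1}}\le l+C\qquad(m>k),$$
where here $C$ is the constant in the four-point inequality. This is clear for $m\le k+2$, and it follows in general by downward induction on $k$. Indeed, the induction hypothesis gives $(z_{k+2}|z_m)_{z_{k+1}}\ge R-2l-C>l+C$, while
$$l\ge(z_k|z_{k+2})_{z_{k+1}}\ge\min\{(z_k|z_m)_{z_{k+1}},(z_{k+2}|z_m)_{z_{k+1}}\}-C .$$
Hence $z_{k+1}$ lies within $l+O(1)$ of $[z_k,z_m]$.

Suppose two paths of length $m$ have the same endpoint and first differ at step $k+1$. Their $(k+1)$-st vertices both lie within $l+O(1)$ of $[z_k,z_m]$, and their distances from $z_k$ differ by at most $l$. So they are within $5l+O(1)<10l$ of each other. This contradicts the separation.

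Therefore $\#(\Gamma x\cap B(x,2kR))\ge e^{2ksR}$ for all $k$. This forces $\delta\ge s$, a contradiction. ∎

**Necessity.** Suppose (1.1) holds for one pair $(q,\sigma)$. The spectrum of $\omega(P)$ lies in $[\kappa,\infty)$. Choose $m\in\mathcal S(\mathbb R)$ with
$$m(\omega(P))(P^2+\tilde\kappa^2)^{-\sigma/2}=e^{\Delta}.$$
Modify $m$ on the negative axis so that its moments of order less than $n$ vanish. Then $m(z)=\int\check m(t)e^{itz}dt$ with $\check m\in\mathcal S$ and $\check m(t)=O(|t|^n)$. Hence $e^\Delta=\int\check m(t)W_t^\sigma\,dt$ maps $L^{q'}$ to $L^q$.

Let $B\subset M$ be the image of a unit ball $B(x,1)\subset X$. Positivity of the heat kernel on $X$ gives $e^\Delta\mathbf 1_B\ge c$ on $B$, with $c$ independent of $x$. Thus $|B|^{1/q}\lesssim|B|^{1/q'}$, so $|B|\gtrsim1$.

Suppose $d(x,\gamma x)=\epsilon$ for some $\gamma\ne1$. Since $\gamma$ has infinite order, every point of $B$ has at least $1/\epsilon$ lifts in $B(x,2)$. Hence $|B|\lesssim\epsilon$. It follows that $\epsilon\gtrsim1$, which proves Theorem 2. ∎
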